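\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\EE{\mathcal E}
\def\FF{\mathcal F}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\LL{\mathcal L}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\wt{\widetilde}
\def\eps{\varepsilon}

\begin{document}

\title{A direct proof of the approximation theorem\\ for Markov processes with darning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Peng proved that adding jumps of large intensity inside finitely many compact sets makes a symmetric Markov process converge, in the finite dimensional sense, to the sticky process obtained by shorting each set to a point. We give a short proof of this theorem in its full generality. The two semigroups are compared by one energy inequality. No resolvents, Mosco convergence, monotone convergence of forms or Trotter--Kato theorem are used, and every form that occurs is densely defined. The same inequality covers approximation by large conductance and Brownian motion with varying dimension. We also extend the convergence to test functions that are not constant on the shorted sets.
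\end{abstract}

\section{Introduction}

Darning replaces each of several compact ``holes'' in the state space of a Markov process by a single point. It was first carried out by means of It\^o's excursion theory \cite{It}, for processes that do not jump into the holes; see \cite{FT} and \cite[Chapter 7]{CF}. Chen and Peng \cite{CP} removed this restriction by using Dirichlet forms. Their main theorem, \cite[Theorem 4.3]{CP}, obtains the sticky darned process as the limit of processes that jump faster and faster inside each hole. The aim of this paper is to give a simpler proof of that theorem. We refer to \cite{CF,FOT} for the basic theory of Dirichlet forms.

Throughout, $(\EE,\FF)$ is a regular symmetric Dirichlet form on $L^2(E;m)$, where $E$ is a locally compact separable metric space and $m$ is a fully supported Radon measure. Its Hunt process is $X$. Members of $\FF$ are taken quasi-continuous. We write $\EE(u)=\EE(u,u)$ and $\EE_1(u)=\EE(u)+\|u\|^2$, and likewise for other forms. Fix disjoint non-polar compact sets $K_1,\dots,K_N$, and let $D$ be the complement of their union. Let
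$$\pi:E\to E^*:=D\cup\{a_1^*,\dots,a_N^*\}$$
be the quotient map that sends $K_j$ to $a_j^*$. The image of $m$ under $\pi$ is $\mu=m|_D+\sum_j m(K_j)\delta_{a_j^*}$, so $Ug:=g\circ\pi$ is an isometry of $L^2(E^*;\mu)$ into $L^2(E;m)$. Put
\begin{equation}\label{e:1.1}
\begin{gathered}
\wt\FF=\{u\in\FF:\ u\text{ is q.e.\ constant on each }K_j\},\\
\FF^*=U^{-1}\wt\FF,\qquad \EE^*(g,h)=\EE(Ug,Uh).
\end{gathered}
\end{equation}
The \emph{sticky process with darning} is the Hunt process $Y$ of $(\EE^*,\FF^*)$ on $L^2(E^*;\mu)$.

For each $j$, let $\mu_j$ be a finite smooth measure with quasi-support $K_j$ and bounded $1$-potential. Set
\begin{equation}\label{e:1.2}
\BB(u,v)=\sum_{j=1}^N\iint\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)\,\mu_j(dx)\mu_j(dy),
\end{equation}
and let $X^\lambda$ be the Hunt process of $(\EE+\lambda\BB,\FF)$. The theorem of Chen and Peng says that the finite dimensional distributions of $\pi(X^\lambda)$, started from $m$, converge as $\lambda\to\infty$ to those of $Y$, started from $\mu$. The precise statement is Theorem \ref{T:4.1} below.

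The proof in \cite{CP} establishes Mosco convergence to the form $(\EE,\wt\FF)$, which need not be densely defined. It then deduces convergence of resolvents from \cite{Mo}, proves a Trotter--Kato theorem for such forms, and identifies the limit semigroup with that of $Y$. The shortest alternative we know in the literature has two stages. The monotone convergence theorem of Kato and Simon (\cite[Theorem VIII.3.13a]{Ka}, \cite{Si}) gives convergence of resolvents. One then passes to semigroups by functional calculus or by a theorem on degenerate semigroups \cite{Ar,CE}. Related collapsing limits are obtained along these lines in \cite{BKK,Ko}.

Our proof needs neither stage. Along the heat flow of $Y$, lifted to $E$, the form $\BB$ vanishes. The lifted flow therefore solves the heat equation of $X^\lambda$ up to an error functional that \emph{does not depend on $\lambda$} and is zero on $\wt\FF$. The squared distance between the two flows is bounded by this functional evaluated along the flow of $X^\lambda$. The latter flow is forced weakly into $\wt\FF$, so the bound tends to zero.

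Comparing penalized and constrained solutions by an energy estimate is a familiar device of the penalty method for partial differential equations; see, for instance, \cite{Li,Zh}. The conclusion of our Theorem \ref{T:2.1} also follows from \cite{Si,Ar}. What we contribute is the direct argument, which needs no regularity of the holes or of the limit solution beyond what the semigroup provides.

The proof of the main theorem consists of Theorems \ref{T:2.1}, \ref{T:3.1} and \ref{T:4.1}, and uses no result of \cite{CP}. The rest is supplementary. Proposition \ref{P:4.2} allows arbitrary test functions, Section \ref{S:5} treats the other two approximation schemes of \cite{CP}, and Section \ref{S:6} relates $Y$ to the non-sticky process.

\section{An energy estimate for penalized forms}\label{S:2}

We use the following textbook facts (see \cite[\S1.3]{FOT}). Let $P_t$ be the contraction semigroup of a densely defined closed symmetric form $(\EE,\FF)$, with generator $\LL$. For $f\in L^2$, the path $t\mapsto P_tf$ is continuous in $L^2$ on $[0,\infty)$ and continuously differentiable in $\FF$ on $(0,\infty)$. Its derivative is $P_t\LL f$ if $f$ is in the domain of $\LL$. Moreover, for $t>0$,
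\begin{alignat}{2}
\big(\tfrac{d}{dt}P_tf,v\big)&=-\EE(P_tf,v) &\qquad&\text{for }v\in\FF,\label{e:2.1}\\
\EE_1(P_tf)&\le\EE_1(f)&&\text{if }f\in\FF.\label{e:2.2}
\end{alignat}

In this section $(\EE,\FF)$ and $(\EE^*,\FF^*)$ are arbitrary densely defined closed symmetric forms on $L^2(E;m)$ and $L^2(E^*;\mu)$, and $U$ is any linear isometry of the second space into the first. Let $\BB$ be a non-negative symmetric form on $\FF$ with $\BB(u)\le C\,\EE_1(u)$. Then $\EE^\lambda:=\EE+\lambda\BB$ is closed on $\FF$ for every $\lambda>0$. Denote the semigroups of $\EE^\lambda$ and $\EE^*$ by $P^\lambda_t$ and $P^*_t$.

\begin{thm}\label{T:2.1}
Suppose that
\begin{equation}\label{e:2.3}
U\FF^*=\{v\in\FF:\BB(v)=0\}\quad\text{and}\quad\EE^*(g)=\EE(Ug)\ \text{ for }g\in\FF^*.
\end{equation}
Then for every $g\in L^2(E^*;\mu)$ and $T>0$,
$$\lim_{\lambda\to\infty}\ \sup_{t\le T}\|P_t^\lambda Ug-UP_t^*g\|=0 .$$
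\end{thm}

\begin{proof}
All the operators are contractions, so we may take $g$ in the domain of the generator $\LL^*$ of $P^*_t$, which is dense. Put $M=\EE_1^*(g)$ and
$$u_s=UP_s^*g,\qquad u_s^\lambda=P_s^\lambda Ug,\qquad
\ell_s(v)=(\dot u_s,v)+\EE(u_s,v)\quad(v\in\FF).$$
By \eqref{e:2.1} for $P^*_s$, the functional $\ell_s$ vanishes on $U\FF^*$. By \eqref{e:2.2},
\begin{equation}\label{e:2.4}
|\ell_s(v)|\le\big(\|\LL^*g\|+M^{1/2}\big)\EE_1(v)^{1/2},\qquad
\EE_1(u_s^\lambda)+\lambda\BB(u_s^\lambda)\le M .
\end{equation}
Let $w_s=u_s^\lambda-u_s$. As $u_s\in U\FF^*$, we have $\ell_s(u_s)=0$ and, by Cauchy--Schwarz, $\BB(u_s,\cdot)=0$. Hence \eqref{e:2.1} for $P^\lambda_s$ gives
\begin{equation}\label{e:2.5}
\tfrac12\tfrac{d}{ds}\|w_s\|^2=-\EE^\lambda(u_s^\lambda,w_s)-(\dot u_s,w_s)
=-\EE^\lambda(w_s)-\ell_s(w_s)\le-\ell_s(u_s^\lambda).
\end{equation}
Since $w_0=0$,
$$\sup_{t\le T}\|w_t\|^2\le2\int_0^T|\ell_s(u_s^\lambda)|\,ds .$$
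By \eqref{e:2.4} the integrand is bounded uniformly in $s$ and $\lambda$, so it suffices to show that it tends to $0$ for each fixed $s$. Again by \eqref{e:2.4}, every sequence $\lambda\to\infty$ has a subsequence along which $u_s^\lambda$ converges weakly in $(\FF,\EE_1)$ to some $v$, and
$$\BB(v)=\lim\BB(u_s^\lambda,v)\le\lim\,(M/\lambda)^{1/2}\BB(v)^{1/2}=0 .$$
Thus $v\in U\FF^*$, and $\ell_s(u_s^\lambda)\to\ell_s(v)=0$ along the subsequence.
\end{proof}

\begin{remark}
The same line \eqref{e:2.5} can give a rate. If $|\ell_s(v)|\le c\,\BB(v)^{1/2}$ for all $s\le T$ and $v\in\FF$, then $-\EE^\lambda(w_s)-\ell_s(w_s)\le c^2/(4\lambda)$. So $\|w_t\|^2\le c^2t/(2\lambda)$ for $t\le T$.
\end{remark}

\section{The sticky process with darning}\label{S:3}

We return to the setting of the Introduction and check that $Y$ exists. The map $\pi$ is continuous and proper, $E^*$ is locally compact, separable and metrizable, and $\mu$ is a Radon measure with full support. A function on $E$ that is constant on each hole will also be viewed as a function on $E^*$.

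Three standard properties of regular Dirichlet forms are used \cite[Theorem 2.1.4, \S1.4, Theorem 4.4.3]{FOT}.
\begin{itemize}
\item[(a)] An $\EE_1$-convergent sequence has a subsequence that converges q.e.\ to its limit.
\item[(b)] If $K$ is compact and $O\supset K$ is open, then some member of $\FF\cap C_c(E)$ is supported in $O$ and equals $1$ near $K$.
\item[(c)] The part of $X$ in $D$ has Dirichlet space $\FF_D=\{u\in\FF:u=0\text{ q.e.\ off }D\}$. The set $\CC_D=\FF\cap C_c(D)$ is dense in $\FF_D$, in $L^2(D;m)$ and in $C_\infty(D)$.
\end{itemize}
Let $J$ and $\kappa$ be the jumping and killing measures of $\EE$. Let $J^*$ be the image of $J$ under $\pi\times\pi$, restricted off the diagonal, and let $\kappa^*$ be the image of $\kappa$ under $\pi$. The next proof shortens the cutoff argument of \cite[Theorem 3.3]{CP}; harmonic extensions are not needed.

\begin{thm}\label{T:3.1}
The form $(\EE^*,\FF^*)$ in \eqref{e:1.1} is a regular Dirichlet form on $L^2(E^*;\mu)$. Its part on $D$ is $(\EE,\FF_D)$, and its jumping and killing measures are $J^*$ and $\kappa^*$.
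\end{thm}

\begin{proof}
The space $\wt\FF$ lies in the range of $U$, is closed in $\FF$ by (a), and is stable under the unit contraction. So $(\EE^*,\FF^*)$ is closed and Markovian. By (b), choose $e_j\in\FF\cap C_c(E)$ equal to $1$ near $K_j$ and to $0$ near the other holes. Let $V$ be the span of $e_1,\dots,e_N$. Subtracting $\sum_jc_je_j$ from a function with value $c_j$ on $K_j$ shows that
$$\FF^*=\FF_D+V,\qquad L^2(E^*;\mu)=L^2(D;m)+V,\qquad C_\infty(E^*)=C_\infty(D)+V .$$
By (c), $\CC:=\CC_D+V\subset\FF^*\cap C_c(E^*)$ is dense in all three spaces. Hence the form is densely defined and regular.

The parts of $\EE$ and $\EE^*$ on $D$ agree on their common core $\CC_D$, so they coincide. Finally, insert $g\circ\pi$, with $g\in\FF^*\cap C_c(E^*)$, into the Beurling--Deny formula for $\EE$. The strongly local term remains strongly local on $E^*$, and the other two terms are those defined by $J^*$ and $\kappa^*$. Uniqueness of the decomposition \cite[Theorem 3.2.1]{FOT} gives the last claim.
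\end{proof}

\section{Approximation by fast jumps}\label{S:4}

Let $\BB$ be given by \eqref{e:1.2}. The standard inequality $\int u^2d\mu_j\le\|G_1\mu_j\|_\infty\EE_1(u)$ of \cite{SV}, where $G_1\mu_j$ is the $1$-potential, gives $\BB(u)\le C\,\EE_1(u)$. So $(\EE^\lambda,\FF)$ is a regular Dirichlet form and $X^\lambda$ is well defined.

Since $\FF^*$ is dense in $L^2(E^*;\mu)$, the $L^2$-closure of $\wt\FF$ is the range of $U$. The following is therefore exactly the theorem of Chen and Peng.

\begin{thm}\label{T:4.1}
Let $0=t_0<t_1<\dots<t_k$. Let $f_i=g_i\circ\pi$, where $g_0,\dots,g_k\in L^2(E^*;\mu)$ and $g_1,\dots,g_k$ are bounded. Then
$$\lim_{\lambda\to\infty}\E_m\Big[\prod_{i=0}^kf_i(X^\lambda_{t_i})\Big]
=\E_\mu\Big[\prod_{i=0}^kg_i(Y_{t_i})\Big].$$
\end{thm}

\begin{proof}
We have $\BB(u)=0$ if and only if, for each $j$, $u$ equals a constant $c_j$ $\mu_j$-a.e. In that case the quasi-closed set $\{u=c_j\}$ carries $\mu_j$, so it contains the quasi-support $K_j$ up to a polar set. Thus $u\in\wt\FF$. Conversely, $\BB$ vanishes on $\wt\FF$ because $\mu_j$ charges no polar set. Hence \eqref{e:2.3} holds.

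We finish with the usual induction, as in \cite{CP}. Put $s_i=t_i-t_{i-1}$. By the Markov property, the expectation on the left is
$$\big(f_0,\ P^\lambda_{s_1}f_1P^\lambda_{s_2}f_2\cdots P^\lambda_{s_k}f_k\big),$$
where $f_1,\dots,f_{k-1}$ act by multiplication. If $v_\lambda\to Uh$ in $L^2(E;m)$, then $f_iv_\lambda\to U(g_ih)$ for $i\ge1$. Also $P_s^\lambda v_\lambda\to UP_s^*h$, by Theorem \ref{T:2.1} and contractivity. Working from right to left, we obtain the limit $(g_0,P^*_{s_1}g_1\cdots P^*_{s_k}g_k)_{L^2(\mu)}$, which is the expectation on the right.
\end{proof}

This completes the proof of the main theorem. A few more lines remove the restriction on the test functions. For $f\in L^2(E;m)$, define $f^*\in L^2(E^*;\mu)$ by $(f^*,g)_{L^2(\mu)}=(f,Ug)$ for all $g$. Thus $f^*=f$ on $D$, and $f^*(a_j^*)$ is the $m$-average of $f$ over $K_j$ when $m(K_j)>0$.

\begin{prop}\label{P:4.2}
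For $t>0$ and $f\in L^2(E;m)$, we have $P_t^\lambda f\to UP_t^*f^*$ in $L^2(E;m)$. Consequently Theorem \ref{T:4.1} holds, with $g_i=f_i^*$, for all $f_0,\dots,f_k\in L^2(E;m)$ such that $f_1,\dots,f_k$ are bounded.
\end{prop}

\begin{proof}
The spectral theorem gives $\EE^\lambda(P_t^\lambda f)\le\|f\|^2/(2t)$. As in the proof of Theorem \ref{T:2.1}, $P^\lambda_tf$ is then bounded in $\FF$, and each weak cluster point $v$ lies in the range of $U$. By symmetry and Theorem \ref{T:2.1},
$$(v,Ug)=\lim\,(f,P_t^\lambda Ug)=(UP_t^*f^*,Ug)\quad\text{for all }g .$$
So $P_t^\lambda f\to UP_t^*f^*$ weakly, for every $t>0$. The convergence is strong by a known doubling argument (cf.\ \cite{CE}):
$$\|P_t^\lambda f\|^2=(P_{2t}^\lambda f,f)\longrightarrow(UP_{2t}^*f^*,f)=\|UP_t^*f^*\|^2 .$$
Since $(f\cdot Uh)^*=f^*h$ for bounded $f$, the induction in Theorem \ref{T:4.1} now applies.
\end{proof}

\section{Large conductance and varying dimension}\label{S:5}

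Once \eqref{e:2.3} is known, Section \ref{S:4} uses only that $U$ is composition with a map carrying $m$ to $\mu$. For the other two schemes of \cite{CP} it is therefore enough to compute the null space of $\BB$.

\begin{example}[{cf.\ \cite[Theorem 4.4]{CP}}]
Let $A$ be a symmetric, bounded, uniformly elliptic matrix field on $\R^d$, and let $m=\rho\,dx$ with $\rho$ and $1/\rho$ positive and bounded. On $\FF=W^{1,2}(\R^d)$ put
$$\EE(u)=\tfrac12\int\nabla u\cdot A\nabla u\,dm,\qquad
\BB(u)=\sum_j\int_{K_j}\nabla u\cdot A\nabla u\,dm .$$
Let $K_j$ be the closure of a connected open set $O_j$. Assume that a member of $\FF$ which is a.e.\ constant on $O_j$ is q.e.\ constant on $K_j$, as is the case for Lipschitz domains. If $\BB(u)=0$, then $u$ is a.e.\ constant on each $O_j$, so $u\in\wt\FF$. The converse holds because $\nabla u=0$ a.e.\ on a level set of $u$. Hence \eqref{e:2.3} holds, and the diffusions with conductance $(1+2\lambda)A$ on the holes converge to $Y$.

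The assumption on $O_j$ is not stated in \cite{CP}, but something like it is needed. In $\R^3$, let $O_1$ be a tube that accumulates on a disc and is so thin that its capacity is less than that of the disc. The equilibrium potential $u$ of $O_1$ has $\BB(u)=0$, but it is not q.e.\ constant on $K_1$.
\end{example}

\begin{example}[{cf.\ \cite[Theorem 5.3]{CP}}]
Fix $\eps,p>0$ and put $c=p/(2\pi\eps)$. Let $E$ consist of $D_0=\{x\in\R^2:|x|>\eps\}$ and the cylinder $S=\partial D_0\times[0,\infty)$, with arc length $\theta$ and height $z$. Let $m$ be $dx$ on $D_0$ and $c\,d\theta\,dz$ on $S$. Let $\FF$ consist of the functions that are $W^{1,2}$ on both pieces and have matching traces, and put
$$\EE(u)=\tfrac12\int_{D_0}|\nabla u|^2dm+\tfrac12\int_S\big(|\partial_\theta u|^2+|\partial_zu|^2\big)dm,\qquad
\BB(u)=\tfrac12\int_S|\partial_\theta u|^2dm .$$
Collapsing each horizontal circle to a point turns $S$ into a half-line with measure $p\,dz$. Now $\BB(u)=0$ exactly when $u(\theta,z)=\varphi(z)$ on $S$, with $\varphi\in W^{1,2}(0,\infty)$. The matching condition then says that $u|_{D_0}$ has constant trace $\varphi(0)$, and
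$$\EE(u)=\tfrac12\int_{D_0}|\nabla u|^2dx+\tfrac p2\int_0^\infty\varphi'(z)^2dz .$$
This is the Dirichlet form of Brownian motion with varying dimension \cite{CL}. So \eqref{e:2.3} holds, and that process is the limit as the circular motion is speeded up.
\end{example}

\section{The non-sticky process}\label{S:6}

Nothing above depends on this section. In \cite{CP}, $Y$ is also described as a time change of a process $X^*$ with reference measure $m^*=m|_D$. We recover this description under the condition
\begin{equation}\label{e:6.1}
\text{no indicator $1_{K_j}$ agrees q.e.\ with a member of $\FF$.}
\end{equation}
This condition does not appear in \cite[Theorem 3.3]{CP}, but some condition is necessary. If $E=\{0,1\}$, $\EE(u)=(u(0)-u(1))^2$ and $K_1=\{1\}$, then $1_{K_1}$ is zero in $L^2(m^*)$ and has energy $1$. Theorems \ref{T:3.1} and \ref{T:4.1} need no such condition.

\begin{prop}\label{P:6.1}
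Under \eqref{e:6.1}, Theorem \ref{T:3.1} also holds with $m^*$ in place of $\mu$. The time change of the resulting Hunt process $X^*$ with Revuz measure $\mu$ is $Y$.
\end{prop}

\begin{proof}
Suppose $u\in\wt\FF$ has the values $c_j$ on the holes and vanishes a.e.\ on $D$. Then it vanishes q.e.\ on the open set $D$, so $c_j1_{K_j}=ue_j\in\FF$ q.e., and every $c_j$ is zero. Thus $\FF^*$ embeds in $L^2(E^*;m^*)$. By (b) and \eqref{e:6.1}, no $K_j$ is open, so $m^*$ has full support.

The norm $(\EE^*(g)+\|g\|^2_{L^2(m^*)})^{1/2}$ is at most the original one. It equals the original one on $\FF_D$, which is complete and has finite codimension. So $\FF^*$ is complete in both norms, and they are equivalent. The two forms therefore have the same core $\CC$, polar sets and Beurling--Deny decomposition. In particular $\mu$ is smooth for $X^*$, and it has full quasi-support since $\mu\ge m^*$. By \cite[Theorem 6.2.1]{FOT}, the time-changed process has the form $\EE^*$ with domain $\FF^*_e\cap L^2(\mu)$, where $\FF_e^*$ is the extended Dirichlet space of $X^*$. This domain is $\FF^*$, because $\FF^*_e\cap L^2(m^*)=\FF^*\subset L^2(\mu)$.
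\end{proof}

The core $\CC$ also yields the uniqueness statement of \cite[Theorem 3.4]{CP}, which we formulate for Hunt processes. The identification of the domain follows \cite{CP}.

\begin{thm}
Assume \eqref{e:6.1}. Let $X'$ be an $m^*$-symmetric Hunt process on $E^*$ with jumping and killing measures $J^*$ and $\kappa^*$, whose part in $D$ has the same law as that of $X$ for q.e.\ starting point. Then its Dirichlet form $(\EE',\FF')$ is $(\EE^*,\FF^*)$.
\end{thm}

\begin{proof}
Let $\tau$ denote the exit time from $D$, and put
$$h_j(x)=\E_x[e^{-\tau};X_\tau\in K_j],\qquad h_j'(x)=\E_x[e^{-\tau};X'_\tau=a_j^*].$$
We claim that $h_j=h_j'$ a.e.\ on $D$. On the event that the left limit at $\tau$ is not in $D$, the exit times of a compact exhaustion of $D$ increase to $\tau$ from strictly below. By quasi-left continuity there is then no jump at $\tau$. So this event contributes the same functional of the part process to $h_j$ and to $h_j'$. Integrate the remaining contributions against $f\,dm$, with $f\ge0$ on $D$. By the L\'evy system formula, both give $\int_DG_1^Df(x)\,J(dx,K_j)$, where $G_1^D$ is the $1$-resolvent of the part process. This proves the claim.

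The form $\EE'$ is quasi-regular, and its part on $D$ is $(\EE,\FF_D)$. The projection theorem \cite[Theorem 3.2.2]{CF} gives $e_j-h_j\in\FF_D$, and $u-\sum_ju(a_j^*)h_j'\in\FF_D$ for $u\in\FF'$. By the first step of Proposition \ref{P:6.1}, $h_j$ is not a.e.\ zero on $D$, so $a_j^*$ is not polar for $X'$. By quasi-regularity, the bounded members of $\FF'$ then form an algebra that separates the points $a_j^*$ and vanishes identically at none of them. They therefore take arbitrary values there. Hence $\FF'=\FF_D+V$, and $\CC$ is a core for $\EE'$ too.

It remains to show that $q=\EE'-\EE^*$ vanishes on $\CC\times\CC$. It vanishes on $\CC_D\times\CC_D$. It is also strongly local, since the jumping and killing terms cancel. Let $u\in\CC$. For $v\in\CC_D$, take $\chi\in\CC_D$ equal to $1$ near the support of $v$. Then $q(u,v)=q(\chi u,v)=0$. Next, by (b), take $e$ equal to $1$ near $K_j$ and supported in a neighborhood of $K_j$ that misses the other holes and on which $u$ is constant. Then $e_j-e\in\CC_D$, so $q(u,e_j)=q(u,e)=0$.
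\end{proof}

\end{document}
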